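\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tmu}{\tilde{\mu}}

\title{Uniqueness of the critical shear for the Hopf normal form\\ with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a two-sided quadratic variational principle for the Lyapunov exponent of the Hopf normal form with additive noise, and use it to control the derivative of the exponent with respect to the shear. We prove that the exponent changes sign exactly once on the whole half-line of shear strengths, that it does so transversally, and that it keeps increasing afterwards. This holds for all values of the other parameters, except when one dimensionless ratio lies in a bounded interval, which we leave open. In particular, the transition located on a bounded range of shears by Breden, Chu, Lamb and Rasmussen is the only one. For all parameters, we show that the exponent is analytic in the shear and we enlarge the explicit region where it is negative. The proofs need no computer assistance.
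\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Lyapunov exponents $\cdot$ Shear-induced chaos $\cdot$ Variational principles $\cdot$ Adjoint method}\\[4pt]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 37H15 $\cdot$ 37H20 $\cdot$ 60H10}
\end{center}

\section{Introduction}

Let $(\varphi_t)_{t\ge0}$ be the stochastic flow on $\R^2$ generated by
\begin{equation}\label{eq:hopf}
\d X_t=\left[\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha\end{pmatrix}-\|X_t\|^2\begin{pmatrix}a&b\\-b&a\end{pmatrix}\right]X_t\,\d t+\sigma\,\d B_t,
\end{equation}
where $a,\sigma>0$, $\alpha,\beta,b\in\R$ and $B$ is a planar Brownian motion. We study its top Lyapunov exponent
$$\lambda_b=\lim_{t\to\infty}\frac1t\log\|D\varphi_t(\omega,x)v\|$$
as a function of the \emph{shear} $b$. This almost sure limit does not depend on $x$, on $v\neq0$, on $\beta$ or on the sign of $b$. By scaling \cite[Proposition 3.1]{Bax}, the quantity $\lambda_b/(\sigma\sqrt a)$ depends only on $b/a$ and on
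$$z:=\frac{\alpha}{\sigma\sqrt a}.$$
The sign of $\lambda_b$ separates two kinds of dynamics. Trajectories synchronise when $\lambda_b<0$ \cite{DELR}. A recent theorem of Lian and Zhang \cite{LZ} shows that \eqref{eq:hopf} has exactly one SRB measure when $\lambda_b>0$, and none when $\lambda_b\le0$.

Negativity for small shear was proved in \cite{DNR,DELR}, and positivity for large shear was conjectured there. After results on a simplified model \cite{ELR} and on conditioned exponents \cite{BE}, Chemnitz and Engel \cite{CE} obtained positivity in a limit of large shear and small noise. Baxendale \cite{Bax} proved that $\lambda_b$ grows like $b^{2/3}$, so that $\lambda_b>0$ beyond a non-explicit threshold. Outside asymptotic regimes, the best result is due to Breden, Chu, Lamb and Rasmussen \cite[Theorem 4 and Corollary 5]{BCLR}. For $a=\alpha=4$ and $\sigma=\sqrt2$, they enclose $\lambda_b$ on $[0,30]$ with computer assistance and obtain
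\begin{equation}\label{eq:BCLR}
\lambda_b<0\ \text{ on }[0,21.5322],\qquad \lambda_b>0\ \text{ on }[21.5381,30].
\end{equation}
This leaves open the sign between $b=30$ and the asymptotic regime, as well as the number of zeros between the two intervals. The map $b\mapsto\lambda_b$ is known to be continuous \cite{LZ}. To our knowledge, uniqueness of its positive zero has not been proved for any value of $z$. One obstacle is that this map need not be monotone: for large $z$, it first decreases \cite[Theorem 3.3]{Bax}.

\subsection{Our method to control the dependence on the shear}

The adjoint method \cite{APW}, as used in \cite{Bax,BCLR}, bounds $\lambda_b$ through approximate solutions of a Poisson equation. We complement it with a Hilbert space argument. The Fourier coefficients of the stationary measure of the projective process satisfy a three-term recurrence. After the $n$-th equation is divided by $n$, the noise acts as a positive operator and the drift as a bounded skew-adjoint one. Up to explicit constants, $\lambda_b$ is then the minimum of one quadratic functional and the reciprocal of the minimum of another (Proposition~\ref{prop:var}). The second functional is a quadratic polynomial in $c=b/\sqrt{a^2+b^2}$. This gives a one-sided bound on the second derivative in $c$, with which we show that $\lambda_b$ is negative at each of its critical points.

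Such pairs of variational principles are classical in homogenisation \cite{CG,FP}, and Fourier recurrences are classical for Fokker--Planck equations \cite{Ris}. The weights $1/n$ come from a unitary representation of $\mathrm{SL}(2,\R)$; see \cite{CTT} for the use of representation theory in computing Lyapunov exponents. The energy identity below is a quadratic relative of the Fisher information formula of \cite{BBP}.

\subsection{Results obtained with our method}

\begin{thm}\label{thm:main}
There is an absolute constant $z_1<\infty$ with the following property. If $z\le\sqrt2$ or $z\ge z_1$, then there exists $b^*>0$ such that
$$\lambda_b<0\ \text{ for }|b|<b^*,\qquad\lambda_{b^*}=0,\qquad\lambda_b>0\ \text{ for }|b|>b^*,$$
and $\partial_b\lambda_b>0$ for \emph{all} $b\ge b^*$. If $\alpha\le0$, then $\partial_b\lambda_b>0$ for all $b>0$.
\end{thm}

\begin{cor}\label{cor:main}
Let $a=\alpha=4$ and $\sigma=\sqrt2$. Then $\lambda_b$ has exactly one zero $b^*$ in $[0,\infty)$, and $b^*\in(21.5322,21.5381)$. The exponent is positive and strictly increasing on $(b^*,\infty)$. System \eqref{eq:hopf} synchronises if $|b|<b^*$, and it has an SRB measure if and only if $|b|>b^*$.
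\end{cor}
\begin{proof}
Here $z=\sqrt2$, so Theorem~\ref{thm:main} applies. The zero is located by \eqref{eq:BCLR}, and the last sentence follows from the results of \cite{DELR,LZ} recalled above.
\end{proof}

We expect Theorem~\ref{thm:main} to hold for every $z$, but we do not prove this for $\sqrt2<z<z_1$, and our $z_1$ is not explicit. The next result has no restriction on the parameters. Set
\begin{equation}\label{eq:Gamma}
\Gamma:=1+\left(\int_0^\infty\rho\,e^{z\rho-\rho^2/2}\,\d\rho\right)^{-1}.
\end{equation}

\begin{thm}\label{thm:all}
For every $z\in\R$, the map $b\mapsto\lambda_b$ is real-analytic and has finitely many zeros. Moreover,
$$\lambda_b<0\qquad\text{whenever}\qquad |b|/a<\Gamma+\sqrt{\Gamma^2-1}.$$
In particular, $\lambda_b<0$ whenever $|b|\le a$.
\end{thm}

The explicit condition of \cite{DNR,DELR} is $|b|/a\le\sqrt{\Gamma^2-1}$ (see \cite[Proposition 2.1]{Bax}), and it degenerates as $z\to\infty$. A condition $|b|\le k_0a$, with a non-explicit $k_0>0$, is given in \cite[Corollary 3.4]{Bax}.

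Section~\ref{sec:var} contains the variational principle. Theorem~\ref{thm:all} is proved in Section~\ref{sec:small}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:moderate} for $z\le\sqrt2$ and in Section~\ref{sec:large} for large $z$. Section~\ref{sec:outlook} discusses the remaining range.

\section{A variational principle for the Lyapunov exponent}\label{sec:var}

From now on we take $a=\sigma=1$, so that $\alpha=z$, and we write
$$m=\sqrt{1+b^2},\qquad c=b/m\in(-1,1).$$

\subsection{The Furstenberg--Khasminskii formula}

We recall the reduction in \cite[Section 6.1]{BCLR}, which goes back to \cite{DNR}. In terms of the variables $(r,\psi)$ used there, set $\rho=r^2$ and $\theta=\pi-2\psi$ modulo $2\pi$. The diffusion $(\rho_t,\theta_t)$ has generator $\rho\,\cG$, where
$$\cG=-A_0+\frac{2}{\rho^2}\partial_\theta^2+2(m\cos\theta-b)\partial_\theta,\qquad A_0=-2\partial_\rho^2-2\left(\frac1\rho+z-\rho\right)\partial_\rho.$$
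It has a unique stationary measure $\mu$, and $\lambda_b=\int(z-2\rho+m\rho\sin\theta)\,\d\mu$. The radial marginal of $\mu$ has density
$$p(\rho)=\frac{e^{z\rho-\rho^2/2}}{I(z)},\qquad I(z)=\int_0^\infty e^{z\rho-\rho^2/2}\,\d\rho,$$
and mean $M=z+1/I(z)$. In particular, $\Gamma=2-z/M$.

After a time change, we obtain the diffusion with generator $\cG$ and stationary measure $\tmu=\rho\mu/M$. Its radial part is reversible with respect to $\nu(\d\rho)=\rho\,p(\rho)\,\d\rho/M$, which does not depend on $b$. We have
\begin{equation}\label{eq:FK}
\lambda_b=M\,(\gamma(b)-\Gamma),\qquad\gamma(b):=m\int\sin\theta\,\d\tmu.
\end{equation}

We use two asymptotic results of Baxendale, rewritten with the scaling $\lambda(z,1,b,1)=z\,\lambda(1,1,b,1/z)$ of the parameters $(\alpha,a,b,\sigma)$ and the fact that $M/z\to1$ as $z\to\infty$. For $x>0$, let $u_j(x)$ be the $j$-th moment of the probability density on $(0,\infty)$ proportional to $u^{-1/2}e^{-x(u^3/3-u)}$.
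\begin{enumerate}
\item[(B1)] For fixed $z$, $\gamma(b)\to\infty$ as $b\to\infty$. Also, $\gamma(b)\to\infty$ if $z\to\infty$ and $b/z\to\infty$ \cite[Theorems 3.1 and 3.2]{Bax}.
\item[(B2)] As $z\to\infty$, $\gamma(z/\sqrt x)\to u_1(x)$ locally uniformly in $x\in(0,\infty)$ \cite[Theorem 3.4]{Bax}.
\end{enumerate}
The pointwise version of (B2) is the theorem of \cite{CE}, and the formula for the limit is from \cite{IL}.

\subsection{General framework}

For $n\ge1$, consider the operators $A_n=A_0+2n^2/\rho^2$ and $V_n=A_n/n$ in $L^2(\nu)$. They are essentially self-adjoint on $\mathcal C_c^\infty(0,\infty)$ by Weyl's criterion \cite[Theorems X.7 and X.8]{RS}. Indeed, at the regular singular point $0$, the equation $A_nu=0$ has a solution $u\sim\rho^{-n}$, which is not square integrable. At infinity, conjugation by $\sqrt{\rho p}$ gives a Schr\"odinger operator whose potential is bounded below. We keep the same notation for the closures. Their quadratic forms are
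\begin{equation}\label{eq:form}
\langle u,V_nu\rangle=\int\left(\frac2n(u')^2+\frac{2n}{\rho^2}u^2\right)\d\nu.
\end{equation}

\begin{lem}\label{lem:hardy}
For $n\ge1$ and $\tau\in[0,1]$, we have in the sense of forms
\begin{equation}\label{eq:hardy}
V_n\ge\frac{2n(1-\tau^2)}{\rho^2}+2\tau\left(1-\frac z\rho\right).
\end{equation}
Hence $V_n\ge2$ if $z\le0$. If $z>0$ and $\tau<1$, the right-hand side of \eqref{eq:hardy} is at least
\begin{equation}\label{eq:vn}
2\tau-\frac{z^2\tau^2}{2n(1-\tau^2)}.
\end{equation}
In all cases, the operators $V_n$ have a common positive lower bound.
\end{lem}
\begin{proof}
Expand $\int(u'-n\tau u/\rho)^2\,\d\nu\ge0$ and integrate the cross term by parts, using $p'=(z-\rho)p$. This gives
$$\int(u')^2\,\d\nu\ge\int\big(n\tau(1-z/\rho)-n^2\tau^2/\rho^2\big)u^2\,\d\nu,$$
and \eqref{eq:hardy} follows. For $z\le0$ take $\tau=1$. For $z>0$ minimise over $\rho$; the resulting bound \eqref{eq:vn} is increasing in $n$ and positive for small $\tau>0$.
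\end{proof}

Let $\cH$ be the real Hilbert space of square-summable sequences $H=(H_n)_{n\ge1}$ in $L^2(\nu)$, with the convention $H_0=0$. Define
$$V=\bigoplus_{n\ge1}V_n,\qquad(SH)_n=H_{n+1}+H_{n-1},\qquad K=mS-2b,\qquad\be=(1,0,0,\dots).$$
The operator $K$ is bounded and self-adjoint. We write $\|H\|_\pm=\|V^{\pm1/2}H\|$, denote the associated inner products by $\langle\cdot,\cdot\rangle_\pm$, and let $\cH_+$ be the form domain of $V$. Finally, let $g_n(\rho)$ and $h_n(\rho)$ be the conditional expectations of $\cos n\theta$ and $\sin n\theta$ given $\rho$ under $\tmu$.

\begin{prop}\label{prop:var}
The function $\gamma$ is positive and real-analytic on $\R$, and
\begin{align}
\gamma(b)&=\min_{G\in\cH_+}\ \|G\|_+^2+\|m\be+KG\|_-^2,\label{eq:upper}\\
\frac1{\gamma(b)}&=\min_{H\in\cH_+,\ \langle\be,H\rangle=1}\cE_c(H),\qquad\cE_c(H):=\|(2c-S)H\|_-^2+(1-c^2)\|H\|_+^2.\label{eq:lower}
\end{align}
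\end{prop}
\begin{proof}
Let $\phi_n=g_n+ih_n$, so that $\phi_0=1$ and $|\phi_n|\le1$. The stationarity identity $\int\cG(ue^{in\theta})\,\d\tmu=0$, for $u\in\mathcal C_c^\infty(0,\infty)$, says that
$$V_n\phi_n=i(m\phi_{n+1}+m\phi_{n-1}-2b\phi_n),\qquad n\ge1,$$
in the sense of distributions. By essential self-adjointness, $\phi_n$ lies in the domain of $V_n$. Take the inner product with $\phi_n$, sum over $n\le N$ and keep the real part. The right-hand side telescopes, so that $\sum_{n\le N}\langle\phi_n,V_n\phi_n\rangle\le2m$. By Lemma~\ref{lem:hardy}, the sequences $g=(g_n)_{n\ge1}$ and $h=(h_n)_{n\ge1}$ belong to $\cH$. They thus belong to the domain of $V$, and
\begin{equation}\label{eq:gh}
Vg=-Kh,\qquad Vh=m\be+Kg.
\end{equation}
Since $V$ is bounded below by a positive constant, $V-iK$ is invertible, and $g+ih=im(V-iK)^{-1}\be$ is analytic in $b$. From \eqref{eq:FK} and \eqref{eq:gh} we get the energy identity
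$$\gamma=m\langle\be,h\rangle=\|g\|_+^2+\|h\|_+^2>0.$$

The functional in \eqref{eq:upper} is convex. Its gradient at $G=g$ is $2(Vg+Kh)=0$, and its value there is $\|g\|_+^2+\|h\|_+^2$. This proves \eqref{eq:upper}.

Next, $m^2\cE_c(H)=\|KH\|_-^2+\|H\|_+^2$. By \eqref{eq:gh}, the associated bilinear form satisfies
$$m^2\cE_c(h,H)=-\langle g,KH\rangle+\langle Vh,H\rangle=m\langle\be,H\rangle.$$
In particular $m^2\cE_c(h)=\gamma$. The Cauchy--Schwarz inequality gives $\langle\be,H\rangle^2\le\gamma\,\cE_c(H)$, with equality for multiples of $h$. This proves \eqref{eq:lower}.
\end{proof}

\subsection{Dependence on the shear}

Let $\Phi(c)=1/\gamma(b)$, an even analytic function on $(-1,1)$. Fix $c$, let $H$ be the minimiser in \eqref{eq:lower}, and set
$$f=(2c-S)H,\qquad q=4\|H\|_-^2-\|H\|_+^2.$$
The map $c'\mapsto\cE_{c'}(H)$ is a quadratic polynomial with leading coefficient $q$. It lies above $\Phi$ and touches it at $c$. Therefore
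\begin{gather}
\Phi'(c)=4\langle f,H\rangle_--2c\|H\|_+^2,\label{eq:deriv}\\
\Phi(c')\le\Phi(c)+\Phi'(c)(c'-c)+q\,(c'-c)^2\qquad\text{for all }c'\in(-1,1).\label{eq:semi}
\end{gather}

\section{Negativity for small shear}\label{sec:small}

We use the classical comparison of the Lyapunov exponent with the growth rate of the second moment \cite{Arn}. Reversibility allows us to bound this rate independently of $z$.

\begin{prop}\label{prop:moment}
For every $z$, we have $\gamma(b)\le1$ if $0\le b\le1$, and $\gamma(b)\le\frac12(b+1/b)$ if $b\ge1$.
\end{prop}
\begin{proof}
Let $s_0$ be twice the claimed bound. Let $(\rho_t,\theta_t)$ be the stationary diffusion with generator $\cG$, and set $Y_t=\exp(2m\int_0^t\sin\theta_\tau\,\d\tau)$. By Jensen's inequality, $\mathbb E[Y_t]\ge e^{2\gamma t}$. It thus suffices to show that $L(s)=\int_0^\infty e^{-st}\,\mathbb E[Y_t]\,\d t$ is finite for $s>s_0$.

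For $s>2m$, define a measure $\pi_s\le\tmu/(s-2m)$ by
$$\pi_s(F)=\int_0^\infty e^{-st}\,\mathbb E[Y_tF(\rho_t,\theta_t)]\,\d t.$$
The radial marginals of $\pi_s$, $\cos\theta\,\pi_s$ and $\sin\theta\,\pi_s$ have bounded densities $x_0,x_1,x_2$ with respect to $\nu$. It\^o's formula gives $\pi_s((s-\cG-2m\sin\theta)F)=\tmu(F)$ for smooth compactly supported $F$. Taking $F=u(\rho)\cos\theta$ and $F=u(\rho)\sin\theta$, and using essential self-adjointness, we get
$$(s+A_1)x_1-2bx_2=g_1,\qquad(s+A_1)x_2+2bx_1-2mx_0=h_1.$$
Let $R_s$ be the resolvent of the reversible diffusion $(\rho_t)$. It is self-adjoint on $L^2(\nu)$, with norm $1/s$. The identity $Y_t=1+2m\int_0^tY_\tau\sin\theta_\tau\,\d\tau$ and the Markov property give $x_0=1/s+2mR_sx_2$. Eliminating $x_0$ and $x_1$, we find
$$N_sx_2=h_1+\frac{2m}s-2b(s+A_1)^{-1}g_1,\qquad N_s:=s+A_1+4b^2(s+A_1)^{-1}-4m^2R_s.$$
For real $s>0$, the spectral theorem yields
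$$N_s\ge\inf_{\xi\ge s}\left(\xi+\frac{4b^2}{\xi}\right)-\frac{4m^2}{s}.$$
If $b\le1$ and $s>2$, the right-hand side equals $s-4/s>0$. If $b\ge1$ and $s>m^2/b$, it is at least $4b-4m^2/s>0$. So $N_s$ is invertible for every real $s>s_0$. Since $N_s-A_1$ is bounded and analytic in $s$, the function $L(s)=(1+2m\int x_2\,\d\nu)/s$ extends analytically along $(s_0,\infty)$.

By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. That of $L$ is therefore at most $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Analyticity is part of Proposition~\ref{prop:var}. By (B1), the zeros lie in a compact set, so there are finitely many. Since $\Gamma>1$, Proposition~\ref{prop:moment} gives $\gamma(b)<\Gamma$ for $0\le b<\Gamma+\sqrt{\Gamma^2-1}$, and we conclude with \eqref{eq:FK}.
\end{proof}

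We can now reduce Theorem~\ref{thm:main}, apart from its last sentence, to the following property:
\begin{equation}\label{eq:crit}
\text{if $b>0$ and $\gamma'(b)=0$, then $\gamma(b)<\Gamma$.}\tag{C}
\end{equation}
Indeed, $\gamma(0)<\Gamma$ and $\gamma(b)\to\infty$, so there is a smallest $b^*>0$ with $\gamma(b^*)=\Gamma$. Under \eqref{eq:crit}, we have $\gamma'(b^*)>0$. A first zero of $\gamma'$ beyond $b^*$ would be a point where $\gamma>\Gamma$, so there is none.

\section{The case $z\le\sqrt2$}\label{sec:moderate}

\subsection{Concavity for $z\le0$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $z\le0$]
By Lemma~\ref{lem:hardy}, $V\ge2$, so that $4\|H\|_-^2\le\|H\|_+^2$ and $q\le0$. By \eqref{eq:semi}, $\Phi$ is concave. It is also even, analytic and, by (B1), not constant. Hence $\Phi'<0$ on $(0,1)$, that is, $\gamma'(b)>0$ for all $b>0$. In particular \eqref{eq:crit} holds.
\end{proof}

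\subsection{The second derivative at a critical point}

In the rest of this section, $0<z\le\sqrt2$. Then \eqref{eq:hardy} and \eqref{eq:vn} remain valid with $z$ replaced by $\sqrt2$. All decimals below are exact numbers.

\begin{lem}\label{lem:q}
If $0.84\le c<1$ and $\Phi'(c)=0$, then $q\le24\,\Phi(c)$.
\end{lem}
\begin{proof}
Taking $\tau=0.5,\,0.62,\,0.68,\,0.72$ for $n=1,\dots,4$ and $\tau=0.75$ for $n\ge5$ in \eqref{eq:vn}, we get $V_n\ge v_n$ with
$$(v_n)=(2/3,\ 0.92,\ 1.07,\ 1.17,\ 1.24,\ 1.24,\dots).$$
By \eqref{eq:deriv}, $2\langle f,H\rangle_-=c\|H\|_+^2$, and therefore
$$\Phi(c)-\frac q{24}=\|f-0.3H\|_-^2-\left(0.09+\frac16\right)\|H\|_-^2+\left(1-c^2+0.3c+\frac1{24}\right)\|H\|_+^2.$$
Moreover, $\|f-0.3H\|_-^2\ge0.4\langle f-0.3H,H\rangle-0.04\|H\|_+^2$. With $x_n=\|H_n\|$, this gives
$$\Phi(c)-\frac q{24}\ge0.4\sum_{n\ge1}\big(d_nx_n^2-2x_nx_{n+1}\big),$$
where
$$d_n=2c-0.3+2.5\left[\left(1-c^2+0.3c+\frac1{600}\right)v_n-\frac{77}{300\,v_n}\right].$$
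For $c\ge0.84$ we have $\partial_cd_n=2-2.5(2c-0.3)v_n<0$. Evaluating at $c=1$, we obtain
$$(d_n)\ge(1.24,\ 1.69,\ 1.90,\ 2.03,\ 2.11,\ 2.11,\dots).$$
The sequence $(p_n)=(1.24,\ 0.883,\ 0.767,\ 0.726,\ 0.726,\dots)$ thus satisfies $d_1\ge p_1$ and $d_n\ge p_n+1/p_{n-1}$ for $n\ge2$. Since $2x_nx_{n+1}\le p_nx_n^2+x_{n+1}^2/p_n$, the sum above is nonnegative.
\end{proof}

\subsection{An upper bound at a single shear}

\begin{lem}\label{lem:trial}
We have $\gamma(12/5)\le\frac47(1+1/M)$.
\end{lem}
\begin{proof}
Here $m=2.6$ and $2b=4.8$. With $t=\min(\rho,3)$, we use in \eqref{eq:upper} the sequence
$$G_1=\frac t{1+t},\qquad G_2=\frac{t(0.9t-0.5)}{(1+t)^2},\qquad G_3=\frac{0.3\,t(t-1)}{(1+t)^2},\qquad G_n=0\quad(n\ge4).$$
These functions are bounded, Lipschitz and zero at the origin, so $G\in\cH_+$. The nonzero components of $F=m\be+KG$ are given by
$$(1+t)^2(F_1,\dots,F_4)=\big(2.6-0.9t+0.14t^2,\ \ 4.22t-0.94t^2,\ \ 0.14t+0.9t^2,\ \ 0.78t(t-1)\big).$$
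Let $w_1,\dots,w_4$ be the right-hand sides of \eqref{eq:hardy} with $z=\sqrt2$ and $\tau=0.3,\,0.4,\,0.45,\,0.5$ respectively. Since $V_n\ge w_n>0$, we have $V_n^{-1}\le1/w_n$. By \eqref{eq:form} and \eqref{eq:upper},
$$\gamma(12/5)\le\int T\,\d\nu,\qquad T=\sum_{n=1}^3\left(\frac2n(G_n')^2+\frac{2n}{\rho^2}G_n^2\right)+\sum_{n=1}^4\frac{F_n^2}{w_n}.$$
As $\int\rho^{-1}\,\d\nu=1/M$, it suffices to prove that
\begin{equation}\label{eq:T}
T(\rho)\le\frac47\left(1+\frac1\rho\right).
\end{equation}

\medskip\noindent\textbf{Step 1} (The region $\rho>3$). Here $G=(0.75,\,0.4125,\,0.1125)$ and $F=(1.16,\,4.2,\,8.52,\,4.68)/16$. By \eqref{eq:vn}, $(w_n)\ge(0.5,\,0.7,\,0.815,\,0.916)$. Hence $T\le0.551+1.882\,\rho^{-2}$, which implies \eqref{eq:T} for $\rho>3$.

\medskip\noindent\textbf{Step 2} (The region $\rho<3$). The first sum in $T$, multiplied by $(1+\rho)^6$, equals
$$5.85+7.74\rho+15.79\rho^2+10.88\rho^3+5.78\rho^4\le E(\rho):=6+8\rho+16\rho^2+11\rho^3+6\rho^4.$$
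Let $(k_n)=(4.5,\,2.4,\,1.75,\,1.5)$. Each quadratic polynomial $\rho^2w_n-(6+\rho^2)/k_n$ has a positive leading coefficient and a negative discriminant. Thus $1/w_n\le k_n\rho^2/(6+\rho^2)$. Furthermore,
\begin{align*}
(1+\rho)^4\sum_nk_nF_n^2&=30.42-21.06\rho+50.60806\rho^2-21.55884\rho^3+4.53894\rho^4\\
&\le N(\rho):=30.5-21\rho+50.7\rho^2-21.5\rho^3+4.6\rho^4.
\end{align*}
Clearing denominators, we see that \eqref{eq:T} follows from the nonnegativity on $[0,3]$ of
\begin{align*}
\Pi&:=(6+\rho^2)\big(4(1+\rho)^7-7\rho E\big)-7\rho^3(1+\rho)^2N\\
&\phantom{:}=24-84\rho+172\rho^2-59.5\rho^3+126\rho^4+5.6\rho^5-181.3\rho^6-20.1\rho^7+114.1\rho^8-28.2\rho^9.
\end{align*}
We have the identity
\begin{align*}
\Pi={}&(24-84\rho+74\rho^2)\\
&+\rho^2(\rho-1.3)^2\big[43+30.9\rho+96.4\rho^2+\rho^3(133.3+40.7\rho-28.2\rho^2)\big]\\
&+\rho^2\big(25.33+0.079\rho+0.424\rho^2+0.063\rho^3+0.097\rho^4+0.078\rho^5+0.08\rho^6\big).
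\end{align*}
The first term has a negative discriminant. The concave polynomial $133.3+40.7\rho-28.2\rho^2$ is positive at $0$ and at $3$. So all three terms are nonnegative on $[0,3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $0<z\le\sqrt2$]
We first bound $\Gamma$ from below. We have $I(0)=\sqrt{\pi/2}$ and $I(\sqrt2)=e\sqrt{\pi/2}\,(1+\operatorname{erf}1)<6.28$. Hence $\Gamma=1+1/(1+zI(z))>1.1$. Since $I$ is log-convex, $I(z)\le\sqrt{\pi/2}\,e^{1.14z}$ on $[0,\sqrt2]$, and so
$$(2-z)I(z)\le\sqrt{\pi/2}\;\frac{e^{1.28}}{1.14}<4.$$
This inequality is equivalent to $4M-3z>2$, that is, to
\begin{equation}\label{eq:MG}
\frac23\left(1+\frac1M\right)<\Gamma.
\end{equation}

We now check \eqref{eq:crit}. Let $b>0$ with $\gamma'(b)=0$. If $c\le0.84$, then $b<1.55$, and Proposition~\ref{prop:moment} gives $\gamma(b)<1.1<\Gamma$. Otherwise $|c-12/13|<1/12$, so \eqref{eq:semi} and Lemma~\ref{lem:q} give $\Phi(12/13)\le\frac76\Phi(c)$. The value $c=12/13$ corresponds to $b=12/5$. By Lemma~\ref{lem:trial} and \eqref{eq:MG},
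$$\gamma(b)\le\frac76\,\gamma(12/5)\le\frac23\left(1+\frac1M\right)<\Gamma.\qedhere$$
\end{proof}

\section{The case of large $z$}\label{sec:large}

Throughout this section, $C$ denotes absolute constants.

\subsection{The adjoint method for $m\le z/4$}

The results of \cite{Bax} give negativity when $b$ is bounded, or when $b/z$ stays in a suitable compact subset of $(0,\infty)$. We need an estimate that also covers the scales in between.

\begin{lem}\label{lem:adjoint}
If $z$ is large enough, then $\gamma(b)<1$ for all $b\ge0$ with $m\le z/4$.
\end{lem}
\begin{proof}
Write $c=\cos\kappa$ and $1/m=\sin\kappa$, and define the following functions of $\theta$:
$$N_\pm=1-\cos(\theta\pm\kappa),\qquad N=N_++\frac{N_-}3,\qquad F=\frac12\log N,\qquad t=\frac{N_-}{3N},\qquad y=\frac1{m^2N}.$$
We have $(m\cos\theta-b)N_\pm'=(\pm1-m\sin\theta)N_\pm$. Also, $N=\frac43-\varrho\cos(\theta-\theta_0)$ for some constants $\varrho$ and $\theta_0$ with $\frac{16}9-\varrho^2=\frac4{3m^2}$. It follows that
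\begin{equation}\label{eq:F}
m\sin\theta+2(m\cos\theta-b)F'=1-2t,\qquad2F''=\frac43m^2y(y-1).
\end{equation}
The triangle with vertices $e^{i\theta}$ and $e^{\pm i\kappa}$ has sides $\sqrt{2N_+}$, $\sqrt{2N_-}$ and $2/m$. These are proportional to $\sqrt{1-t}$, $\sqrt{3t}$ and $\sqrt{2y}$. By the triangle inequalities,
$$\left|y-\tfrac12\right|\le t+\sqrt{3t(1-t)}\le2\sqrt t,\qquad\text{so that}\qquad y(y-1)\le4t-\tfrac14.$$
For $\rho\ge z/2$ we have $m^2/\rho^2\le1/4$, and \eqref{eq:F} yields
$$m\sin\theta+\cG F\le1-2t+\frac{m^2}{\rho^2}\left(\frac{16}3t-\frac13\right)\le1-\frac1{3\rho^2}.$$

Fix a smooth function $\chi$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$, and let $u=\chi(\rho/z)F(\theta)$. Both $u$ and $\cG u$ are bounded, so $\gamma=\int(m\sin\theta+\cG u)\,\d\tmu$. Since $y\le5/2$, we have $|F|\le C+\log m$ and $|F''|\le Cm^2$. With \eqref{eq:F}, this shows that the integrand is at most $Cz$ for $\rho\le z/2$. As $\nu(\rho\le z/2)\le Ce^{-z^2/8}$, we obtain
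$$\gamma\le1-\frac13\int_{z/2}^\infty\rho^{-2}\,\d\nu+Cze^{-z^2/8}.$$
The integral is asymptotic to $z^{-2}$, and the claim follows.
\end{proof}

\subsection{Critical points with $m>z/4$}

\begin{lem}\label{lem:qlarge}
If $z\ge8$, $b>0$, $m>z/4$ and $\Phi'(c)=0$, then $q\le Cz^4\,\Phi(c)$.
\end{lem}
\begin{proof}
Multiply $H$ by a constant so that $\cE_c(H)=1$. We have to show that $\|H\|_-\le Cz^2$. Write
$$U=\|H\|_-,\qquad W=\|H\|_+,\qquad X=\|H\|,\qquad Y^2=\sum_{n\ge1}\|H_n-H_{n-1}\|^2.$$
Then $\|f\|_-\le1$, $W\le m$ and $X^2\le UW$. Since $c\ge1/2$, \eqref{eq:deriv} gives $W^2\le4U$. Since $1-c\le m^{-2}$,
$$Y^2=\langle f,H\rangle+2(1-c)X^2\le W+\frac{2U}m.$$
Taking $\tau=\min(1/2,n/z^2)$ in \eqref{eq:vn} gives $V_n\ge\tau$, and hence $V_n^{-1}\le2+z^2/n$. Hardy's inequality $\sum\|H_n\|^2/n^2\le4Y^2$ and the Cauchy--Schwarz inequality then yield
$$U^2\le2X^2+2z^2XY.$$
Set $U=z^2u$. The bounds above become $W\le2z\sqrt u$, $X^2\le2z^3u^{3/2}$ and $Y^2\le2z\sqrt u+8zu$. Therefore $u^2\le C(u^{3/2}+u^{5/4}+u)$, and $u\le C$.
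\end{proof}

It is shown in \cite{ELR} that $u_1(x)-1$ has a single zero. We need the following quantitative version.

\begin{lem}\label{lem:limit}
If $u_1(x)\ge1$, then $u_1'(x)\le-1/(6x)$.
\end{lem}
\begin{proof}
Integration by parts gives $x(u_3-u_1)=1/2$ and $x(u_4-u_2)=3u_1/2$. Hence
$$u_1'=(u_2-u_1^2)-\frac13(u_4-u_1u_3)=\frac23(u_2-u_1^2)-\frac{u_1}{3x}.$$
Moreover $u_2\le(u_1+u_3)/2=u_1+1/(4x)$. If $u_1\ge1$, then $u_2-u_1^2\le1/(4x)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for large $z$]
Suppose that \eqref{eq:crit} fails along a sequence $z_k\to\infty$. Write $\gamma_k$ for the corresponding functions, and choose $b_k>0$ with $\gamma_k'(b_k)=0$ and $\gamma_k(b_k)>1$. By Lemma~\ref{lem:adjoint}, $1+b_k^2>z_k^2/16$ for large $k$. Passing to a subsequence, we may assume that $z_k^2/b_k^2\to x_*\in[0,16]$.

Fix $x>0$, and let $c_k$ and $c_k'$ correspond to the shears $b_k$ and $z_k/\sqrt x$. Since $1-c=1/(m(m+b))$, we have $z_k^2(c_k'-c_k)\to(x_*-x)/2$. By \eqref{eq:semi} and Lemma~\ref{lem:qlarge},
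\begin{equation}\label{eq:compare}
\gamma_k(b_k)\le\gamma_k(z_k/\sqrt x)\,\big(1+C(x-x_*)^2+o(1)\big).
\end{equation}
By (B2), the right-hand side is bounded in $k$. By (B1), this rules out $x_*=0$. Applying (B2) to both sides of \eqref{eq:compare}, we get
$$1\le u_1(x_*)\le u_1(x)\big(1+C(x-x_*)^2\big)\qquad\text{for all }x>0.$$
The right-hand side is thus minimal at $x=x_*$, so $u_1'(x_*)=0$. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\section{Outlook}\label{sec:outlook}

It remains to prove \eqref{eq:crit} for $\sqrt2<z<z_1$. Nothing in Sections~\ref{sec:var} and~\ref{sec:small} depends on the range of $z$. The restriction in Section~\ref{sec:moderate} arises because we use a single trial sequence, chosen to be checkable by hand. For larger $z$, one would need more Fourier modes and several reference shears. Formulas \eqref{eq:upper} and \eqref{eq:lower} seem well suited to the rigorous numerics of \cite{BCLR}: they involve only the explicit measure $\nu$, and their error is quadratic in the error of the trial sequence. Together with an effective value of $z_1$, this could settle the remaining range.

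\end{document}
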